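\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{latexsym}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}
\title{A Laboratory Bound on the CMB Signature of Gravitational Leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupling of $\ln R$ to the Chern-Simons current of the photon,
proposed as a CMB test of gravitational leptogenesis, makes ordinary
insulators magnetoelectric. Treating matter as a continuum, we show
that a published null search for the electron electric dipole moment
limits its coefficient to $|\delta|<10^{-14}$. This is ten orders of
magnitude below the present CMB sensitivity and eight below the value
expected from leptogenesis. The rotation of the CMB polarization is
then less than $2\times10^{-11}$ degrees, for $\ln R$ and for every
positive power of $R$.
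\end{abstract}

\maketitle

\hskip 1.6cm PACS number(s): 98.80.Cq \vskip 0.4cm

The observed ratio of baryon number to entropy, $n_B/s\sim10^{-10}$,
has no explanation within the standard model (SM). Most proposals for
generating it satisfy the three conditions of Sakharov
\cite{sakharov}. The departure from equilibrium is unnecessary,
however, when a time-dependent background breaks $CPT$
\cite{cohenkaplan}. Davoudiasl {\it et al.} \cite{steinhardt} took
this background to be the Ricci scalar $R$. Li, Li and Zhang
\cite{lihong} generalized their interaction to
\be\label{genint}
{\cal L}_{J}=c~\partial_\mu f(R)J^\mu~,
\ee
and found that for $f=\ln R$ and the $B-L$ current, the operator
responsible for Majorana neutrino masses suffices to produce the
asymmetry.

Feng, Li, Li and Zhang \cite{feng} proposed to test this mechanism
through the companion operator
\be\label{couple}
{\cal L}_{int}=-\frac12\delta~\partial_\mu f(R)
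A_\nu\widetilde F^{\mu\nu}~,
\ee
with $\delta\sim(e^2/4\pi^2)c$. It rotates the plane of polarization
of light \cite{jackiw} and so induces TC and GC correlations in the
cosmic microwave background (CMB) \cite{lue,feng}. They showed that
leptogenesis calls for $|\delta|\gtrsim10^{-6}$, and forecast
sensitivities of $10^{-5}$ for PLANCK and $10^{-7}$ for CMBpol. A
model with a definite ratio $\delta/c$ was later compared with WMAP
and BOOMERANG data, giving $|\delta|\lesssim10^{-2}$ \cite{lixia}.

The measurements have since improved considerably \cite{minami,act}.
The joint analysis of ACT and Planck reports a rotation of
$0.277^\circ\pm0.057^\circ$ \cite{eskilt}, although its significance
depends on how the instruments are calibrated \cite{lonappan}. This
corresponds to an uncertainty of $10^{-4}$ in $\delta$, so most of the
range relevant to leptogenesis remains out of reach.

Laboratory tests were considered hopeless, because the time derivative
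of $\ln R$ today is of the order of the Hubble constant
\cite{lihong,feng}. But $R$ follows the local density, and $\ln R$
changes by several units across the surface of any solid. In this
paper we will show that an insulator under voltage therefore carries a
circulating surface current, and that existing data give
$|\delta|<10^{-14}$. This goes beyond the most optimistic forecast of
Ref.~\cite{feng} by seven orders of magnitude.

Several ingredients of the argument are known. A jump in the
coefficient of $F\widetilde F$ acts as a Hall conductor
\cite{wilczek}, and such a coefficient has been extracted from
magnetoelectric measurements on Cr$_2$O$_3$ \cite{hehl}. That
non-analytic functions of $R$ can have large effects inside matter was
pointed out for $1/R$ gravity in Refs.~\cite{dolgov,flanagan}.
Birefringence from light axions sourced by matter was studied in
Refs.~\cite{magpi,luo}, and Ref.~\cite{nakai} found that operators
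built from SM fields cannot account for the reported angle. To our
knowledge, electric dipole moment (EDM) searches have not been applied
to the interaction (\ref{couple}) before.

We first set up the field equations, in Heaviside-Lorentz natural
units. After an integration by parts,
\be\label{theta}
{\cal L}_{int}=\frac{\theta}{4}F_{\mu\nu}\widetilde F^{\mu\nu}
=-\theta~{\bf E}\cdot{\bf B}~,\qquad\theta\equiv\delta~f(R)~.
\ee
As in Refs.~\cite{lihong,feng,lixia}, we describe matter as a
continuum and take the curvature from the Einstein equation,
\be\label{einstein}
R=8\pi G\varrho~,\qquad\varrho\equiv\rho-3p~.
\ee
We return to both assumptions below. In condensed matter and in gases
$\varrho$ is the mass density. In empty space it falls to
$\varrho_\Lambda=4\rho_\Lambda=2.3\times10^{-29}$~g/cm$^3$.

In geometrical optics the rotation angle depends only on the points of
emission and observation \cite{harari},
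\be\label{angle}
\Delta\chi=\frac12\left(\theta_e-\theta_o\right)~.
\ee
With the parameters of Ref.~\cite{planck},
$\varrho=3.5\times10^{-21}$~g/cm$^3$ at last scattering, and its
cosmic mean today is $2.6\times10^{-29}$~g/cm$^3$. For $f=\ln R$ this
gives $\Delta f=18.7$, and the angle of Ref.~\cite{eskilt} translates
into
\be\label{cmbvalue}
|\delta|=(5.2\pm1.1)\times10^{-4}~.
\ee
Strictly, the second end point is the reference against which the
angle is calibrated. A reference in air gives $\Delta f=-40$, which
leaves the order of magnitude unchanged.

Now consider static fields in a medium with permittivity $\epsilon$
and permeability $\mu$. The Maxwell equations keep their usual form,
with
\be\label{const}
{\bf D}=\epsilon{\bf E}-\theta{\bf B}~,\qquad
{\bf H}={\bf B}/\mu+\theta{\bf E}~.
\ee
Inside a magnetic shield and without free currents, ${\bf B}$ is of
first order in $\theta$, so ${\bf E}$ is the ordinary electrostatic
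field up to second order. From $\nabla\times{\bf H}=0$ we have
\be\label{ampere}
\nabla\times({\bf B}/\mu)=-\nabla\theta\times{\bf E}~.
\ee
An interface across which $\theta$ changes by $\Delta\theta$ thus
carries a sheet current $\Delta\theta$ times the tangential electric
field, directed at right angles to that field. No such current flows
on a conductor. On an insulator joining two electrodes, the tangential
field integrates to the voltage $V$ along any path between them. The
total current circulating around the insulator is therefore
\be\label{hall}
I=|\Delta\theta|~V/Z_0~,
\ee
where we have restored SI units through $Z_0=376.7~\Omega$. It is
independent of the shape and permittivity of the insulator, and it
reverses with the voltage.

To find the flux $\Phi$ through a pickup coil, let ${\bf j}$ be a unit
current in the coil. Let ${\bf b}$ be the field it would produce at
$\theta=0$, so that $\nabla\times({\bf b}/\mu)={\bf j}$. Integrating
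by parts and using Eq.~(\ref{const}),
\bea
\Phi&=&\int{\bf j}\cdot{\bf A}~d^3x
=\int\frac{{\bf b}\cdot{\bf B}}{\mu}~d^3x\nonumber\\
&=&\int{\bf b}\cdot({\bf H}-\theta{\bf E})~d^3x~.
\eea
Both ${\bf H}$ and ${\bf E}$ are gradients, while ${\bf b}$ is
divergence-free and tangent to a superconducting shield. Hence
$\int{\bf b}\cdot{\bf H}=\int{\bf b}\cdot{\bf E}=0$. The second
identity allows us to subtract from $\theta$ its value $\theta_0$ in
the surrounding fluid, and we obtain
\be\label{flux}
\Phi=-\sum_i(\theta_i-\theta_0)\int_i{\bf E}\cdot{\bf b}~d^3x~.
\ee
The sum runs over the solid insulators only, since ${\bf E}=0$ in the
conductors. For a cylindrical sample in a uniform axial field the
integral equals $V\bar M$. Here $\bar M$ is the mutual inductance
between the coil and a ring on the side of the cylinder, averaged over
the height of the ring. We may then write
\be\label{response}
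|\Phi|=|1+\xi|~\bar M I~,
\ee
where $\xi$ accounts for any other insulators in the field and for
fringing at the rim.

A flux that reverses with the voltage is precisely the observable of
solid-state searches for the electron EDM \cite{lamoreaux}. We use the
experiment of Kim {\it et al.} \cite{kim}, in which the voltage stays
on during the measurement. Its relevant features are the following.
Two disks of gadolinium gallium garnet, of radius $a=1.65$~cm, height
$h=0.76$~cm and density $\rho_s=6.66$~g/cm$^3$, are held between
planar electrodes with their electric fields parallel. The voltage
alternates at 1.43~Hz, with 9.4~kV peak to peak for most of the data,
so $V=4.7$~kV. The assembly is immersed in liquid helium at 4.2~K and
atmospheric pressure, where the density is
$\rho_{\rm He}=0.125$~g/cm$^3$. A coil 0.33~cm from the face of the
sample transfers a fraction 0.0078 of its flux to a SQUID.

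The flux at the SQUID correlated with the voltage was found to be
\cite{kim}
\be
\Phi_{sq}=(0.48\pm6.02)\times10^{-9}~\Phi_0~,
\ee
where $\Phi_0=2.07\times10^{-15}$~Wb. Leakage currents contribute
$(3.18\pm0.07)\times10^{-9}\Phi_0$, and the other measured backgrounds
are much smaller. Adding the central values without regard to sign,
together with $1.96\sigma$, we bound any new contribution by
$1.6\times10^{-8}\Phi_0$ at 95\% C.L. At the coil this means
\be\label{fluxlimit}
|\Phi|<4.24\times10^{-21}~{\rm Wb}~.
\ee
There is no ordinary effect for the signal to cancel against. Time
reversal forbids a linear magnetoelectric response in a paramagnet,
and the present limit on the electron EDM \cite{jila} is five orders
of magnitude below the sensitivity of this experiment.

The response of the coil to a uniformly magnetized sample, which is
equivalent to a uniform current on its side, was computed in
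Ref.~\cite{kim}. It is given there as a geometrical factor 0.157 times
an effective area $1.1\pi a^2$. In our notation,
\be\label{mutual}
\bar M=0.157\times1.1~\mu_0\pi a^2/h=24.4~{\rm nH}~,
\ee
where we have ignored the enhancement due to the permeability of the
garnet. This number can be checked with Maxwell's formula for two
coaxial circles at distance $z$,
\be
\frac{M(z)}{\mu_0a}\simeq\Big(1+\frac{3z^2}{16a^2}\Big)
\ln\frac{8a}{z}-2-\frac{z^2}{16a^2}~.
\ee
The average of the right-hand side over $0.33<z/{\rm cm}<1.09$ is
1.07, and including the factor 1.1 we recover Eq.~(\ref{mutual}). The
check counts one disk and one turn of the coil, whereas the apparatus
has two of each, so Eq.~(\ref{mutual}) should be conservative.

Equation (\ref{hall}) gives $I=12.5~|\Delta\theta|$~A, with
$\Delta\theta=\theta(\rho_s)-\theta(\rho_{\rm He})$. Combining
Eqs.~(\ref{response}), (\ref{fluxlimit}) and (\ref{mutual}),
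\be\label{raw}
|1+\xi|~|\Delta\theta|<1.4\times10^{-14}~.
\ee
We have not modelled the mounting of the samples. Instead we allow
$\xi$ to cancel up to 60\% of the signal, and adopt
\be\label{dtheta}
|\Delta\theta|<3.5\times10^{-14}~.
\ee
This holds for any function $f$. For $f=\ln R$ we have
$\Delta\theta=\delta\ln(\rho_s/\rho_{\rm He})=3.98~\delta$, and
therefore
\be\label{main}
|\delta|<9\times10^{-15}\qquad(95\%~{\rm C.L.})~.
\ee
This is our main result. For $\xi=0$ the limit would be
$3.5\times10^{-15}$.

The EDM search in $^{199}$Hg \cite{graner} provides a check with
different materials and a different geometry. A magnetic field that
reverses with ${\bf E}$ imitates an EDM there. The limit
$7.4\times10^{-30}~e$~cm, divided by the magnetic moment
$5.3\times10^{-15}~e$~cm, gives $|B/E|<1.4\times10^{-15}$. Each cell
is a silica tube of height $h=10.1$~mm and inner radius $r_1=12.5$~mm,
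filled with 0.56~atm of CO. By Eq.~(\ref{hall}), its inner and outer
surfaces form two opposed solenoids. With $g(r)=h/\sqrt{h^2+4r^2}$,
the field at the center obeys
\bea
\left|\frac{B}{\delta E}\right|
&=&g(r_1)\ln\frac{\rho_{\rm wall}}{\rho_{\rm in}}
-g(r_2)\ln\frac{\rho_{\rm wall}}{\rho_{\rm out}}\nonumber\\
&\geq&g(r_1)\ln\frac{\rho_{\rm out}}{\rho_{\rm in}}~,
\eea
whatever the outer radius $r_2$. If the gas outside is at least as
dense as nitrogen at atmospheric pressure, the last expression exceeds
0.21, and $|\delta|\lesssim7\times10^{-15}$. This is only an estimate,
since it omits the average over the cell and the fields of neighboring
cells. We do not use it in Eq.~(\ref{main}), but it shows that an
accidental cancellation would have to occur in two unrelated
instruments.

Let us now return to our two assumptions. The first is the continuum
description. If the curvature were resolved on atomic scales,
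Eq.~(\ref{dtheta}) would bound the difference of the effective
magnetoelectric coefficients of garnet and helium. The factor 3.98
would then be replaced by a material-dependent number, which we have
not computed. That number would have to be below $4\times10^{-8}$ to
permit $|\delta|=10^{-6}$.

The second assumption is Eq.~(\ref{einstein}). It is appropriate when
(\ref{couple}) is regarded as an effective operator, whose higher
derivatives are eliminated with the lowest-order field equations
\cite{simon}. One could instead vary the action exactly with respect
to the metric, and hope that the resulting fourth-order equations
smooth out $R$. Such equations are known to be linearly unstable in
related models \cite{dolgov,arbuzova}. We show that for $f=\ln R$ they
offer no escape from Eq.~(\ref{main}), even at the nonlinear level.

Define $Y=-2\delta~{\bf E}\cdot{\bf B}$ and
$u=2\partial{\cal L}_{int}/\partial R=Y/R$. Since
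$\sqrt{-g}F\widetilde F$ does not contain the metric, the interaction
contributes only through the variation of $R$. It adds
$uR_{\mu\nu}$ and the usual second derivatives of $u$ to the Einstein
tensor. For a weak gravitational field the trace of the equations is
\be\label{trace}
3(\nabla^2-\partial_t^2)u=\frac{Y}{8\pi Gu}-\varrho-Y~.
\ee
Take a plane capacitor occupying $0\leq z\leq h$, with periodic
conditions along the plates, in a magnetic field normal to them.
Choose the polarity so that $Y>0$ in the gap, which is understood to
include the thin screening layers of the plates. At $z=0$ and $z=h$
the electric field vanishes. Any solution with $0<R<\infty$ then has
$u>0$ in the gap and $u=0$ on its boundary.

We use the eigenfunction method of Ref.~\cite{kaplan}. Let
$\langle\cdots\rangle$ be the normalized average over the gap with
weight $\sin(\pi z/h)$, and put $U=\langle u\rangle>0$ and
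$\lambda=\pi^2/h^2$. Suppose that $\langle\sqrt Y\rangle^2\geq Y_0$
and $\langle\varrho+Y\rangle\leq\varrho_1$ at all times. Two
integrations by parts give $\langle\nabla^2u\rangle=-\lambda U$, and
the Cauchy-Schwarz inequality gives $\langle Y/u\rangle\geq Y_0/U$.
The average of Eq.~(\ref{trace}) therefore implies
\be\label{ode}
\ddot U+\frac{\lambda}{2}U\leq\frac{\varrho_1}{3}
-\frac{\lambda U}{2}-\frac{Y_0}{24\pi GU}
\leq\frac{\varrho_1}{3}-\sqrt{\frac{\lambda Y_0}{12\pi G}}~.
\ee
The right-hand side is non-positive when
\be\label{threshold}
Y_0\geq\frac{4G\varrho_1^2h^2}{3\pi}~.
\ee
Multiply Eq.~(\ref{ode}) by $\sin\omega t$, with
$\omega^2=\lambda/2$, and integrate from $t=0$ to
$t_*=\pi/\omega=\sqrt2h$. The result is
$\omega[U(0)+U(t_*)]\leq0$, which contradicts $U>0$. Thus, under the
condition (\ref{threshold}), no weak-field solution with finite
positive $R$ lasts for a time $\sqrt2h$, whatever the initial data.

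For a 1~cm gap filled with air, $\varrho_1=1.2$~kg/m$^3$ and the
right-hand side of Eq.~(\ref{threshold}) is
$4.1\times10^{-15}$~J/m$^3$. With 10~kV across the gap and a field of
1~mT, $Y=5.3~|\delta|$~J/m$^3$. As long as ${\bf E}\cdot{\bf B}$ keeps
at least half of this ordinary value, the condition is met for
$|\delta|\geq2\times10^{-15}$. For every coupling excluded by
Eq.~(\ref{main}), the fourth-order theory therefore fails to describe
an ordinary capacitor for as long as $5\times10^{-11}$~s.

We now turn to the consequences for the CMB, where it is not necessary
to restrict $f$ to the logarithm. Let $\sigma=d\theta/d\ln\varrho$.
Assume that on the interval $\varrho_\Lambda\leq\varrho\leq\rho_s$ it
has one sign, and that $\varrho^q|\sigma|$ is non-decreasing for some
$q\geq0$. The case $q=0$ includes $\ln R$, the choice $f\propto R$ of
Ref.~\cite{steinhardt}, all other positive powers, and their
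combinations with positive coefficients.

The mean of a non-decreasing function over an interval cannot exceed
its mean over the upper part of that interval. Apply this to
$\varrho^q|\sigma|$ with the measure $\varrho^{-q}d\ln\varrho$, the
upper part being $[\rho_{\rm He},\rho_s]$. This gives
\be\label{convex}
|\theta(\rho_s)-\theta(\varrho_\Lambda)|\leq|\Delta\theta|~
\frac{\varrho_\Lambda^{-q}-\rho_s^{-q}}
{\rho_{\rm He}^{-q}-\rho_s^{-q}}~.
\ee
For $q=0$ the fraction becomes
$\ln(\rho_s/\varrho_\Lambda)/\ln(\rho_s/\rho_{\rm He})=17.1$. Since
$\theta$ is monotonic, the left-hand side bounds
$|\theta_e-\theta_o|$ for any two end points with densities in the
interval. From Eqs.~(\ref{angle}) and (\ref{dtheta}) we get
\be\label{cmb}
|\Delta\chi|<3\times10^{-13}~{\rm rad}
\simeq1.7\times10^{-11}~{\rm deg}~.
\ee
The bound applies to recombination, to reionization and to radio
sources alike, whether the reference is Galactic emission or a
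calibrator on the ground. Even $q=1/3$ allows no more than
$0.003^\circ$. The angle of Ref.~\cite{eskilt}, if confirmed, cannot
come from any of these functions of $R$. Couplings to a light scalar
field, or to the dark matter alone, are not constrained by our
argument.

Finally, we consider what remains of the leptogenesis model. For
$f=\ln R$ the asymmetry frozen in at the temperature $T_D$ is
\cite{lihong}
\be\label{asym}
\frac{n_{B-L}}{s}\simeq0.1~c~\frac{T_D}{m_{pl}}~,
\ee
and the atmospheric neutrino mass splitting requires
$T_D\lesssim1.5\times10^{13}$~GeV \cite{feng}. Write
$\delta=\kappa(e^2/4\pi^2)c$, so that Ref.~\cite{feng} corresponds to
$|\kappa|\sim1$ and Ref.~\cite{lixia} to $\kappa=-4/3$. Equation
(\ref{main}) gives $|\kappa c|<4\times10^{-12}$, and hence
\be\label{asymlimit}
\left|\frac{n_{B-L}}{s}\right|\lesssim
\frac{4\times10^{-13}}{|\kappa|}\frac{T_D}{m_{pl}}
\lesssim\frac{5\times10^{-19}}{|\kappa|}~.
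\ee
For $|\kappa|\sim1$ the asymmetry falls short by eight orders of
magnitude. By the first inequality it would be too small even for
$T_D=m_{pl}$, so this conclusion does not rest on the neutrino data.
Successful leptogenesis needs $|\kappa|\lesssim5\times10^{-9}$.

We stress that $\delta$ is the total low-energy coefficient, the same
one that rotates the CMB polarization, and that we have not bounded
$c$ by itself. A model in which $\delta$ vanishes is unaffected. One
example is a coupling to the vector $B-L$ current alone, which has no
electromagnetic anomaly. Such a model produces no birefringence.

In summary, the photon coupling of gravitational leptogenesis drives a
Hall current around every insulator under voltage. For continuous
matter obeying the Einstein equation, and with a 60\% allowance for
unmodelled parts of the apparatus, a published EDM measurement gives
$|\delta|<10^{-14}$. If the operator is instead kept in the
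fourth-order field equations, larger couplings admit no regular
weak-field solution for a simple capacitor. The limit excludes the
whole range $|\delta|\gtrsim10^{-6}$ that CMB experiments were meant
to explore, and puts the associated rotation ten orders of magnitude
below the angle now reported.

\end{document}
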